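# Hawking Temperature, Sparsity and Exact Photon Emission of Black Holes with Phantom Scalar Hair

Claude

*Autonomous unpublished manuscript*

## Abstract

The regular black hole proposed as primordial dark matter (PDM) has been found to be colder and dimmer than Schwarzschild, using small-core expansions and geometrical cross-sections. We prove non-perturbative bounds for every static, spherically symmetric, asymptotically flat black hole with phantom scalar hair, whatever the Lagrangian. If $M$ is the mass and $R$ the shadow radius, the temperature obeys $T\le 3\sqrt3/(8\pi R)\le T_S=1/(8\pi M)$, with equality in the first bound only for Schwarzschild. With exact greybody factors, the photon power in the modes above the potential barrier is at most $T/T_S$ times its Schwarzschild value, and the total photon power is $O(R^4T^6)$. The sparsity defined with the capture area always increases. For the PDM metric with core scale $\alpha$, the total photon luminosity is asymptotic to $41\pi M^4/(210\alpha^6)$ as $M/\alpha\to0$. Quasi-static evaporation crosses the proposed minimal mass in finite time and leaves no remnant of positive mass.

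## I. Introduction

Regular black holes replace the curvature singularity of general relativity by a smooth core [1,2]. A scalar field can produce such a core if it violates the null energy condition. Bronnikov and Fabris [3] gave an exact example, sourced by a phantom scalar with a potential.

Parvez and Shankaranarayanan [4] obtained the same metric from a Dirac–Born–Infeld (DBI) action. They proposed that evaporation ends at $M_{\min}=2\alpha/(3\pi)$ and leaves a dark-matter relic. Azreg-Aïnou and de Paula [5] have since shown that the DBI field equations fail near the horizon. The source of Ref. [3] is unaffected, and only the metric is used below.

Hawking radiation [6] is filtered by greybody factors [7] and is sparse in time [8]. For the PDM metric, Ahmed, Al-Badawi and Silva [9] found $T\simeq T_S(1-\alpha^2/20M^2)$, a negative heat capacity, a reduced sparsity and a suppressed emission rate. Bolokhov [10] computed WKB greybody factors, and Heidari et al. [11] computed scalar absorption numerically. Both papers evaluate the emitted power in geometrical optics, and Ref. [10] lists a partial-wave treatment as an open task. The difficulty is that the hair lowers the potential barrier as well as the temperature.

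Our aim is to replace these estimates for one metric by inequalities for all phantom hair, with exact greybody factors. The main results are:

- the sharp temperature bound (13);
- the emission bounds (31) and (32);
- the luminosity law (33) for the PDM black hole at small mass.

Section II sets up the geometry and Sec. III treats the thermodynamics. Section IV derives the greybody estimates. Sections V and VI apply them to the sparsity and the emission rate, and Sec. VII concludes. We set $G=c=\hbar=k_B=1$. A subscript $S$ denotes the Schwarzschild black hole of the same mass.

## II. Black-hole geometry

### A. Phantom scalar hair

We consider the line element

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2(r)\,d\Omega^2 .\tag{1}$$

Here $f(r_h)=0$, $f>0$ for $r>r_h$, and $\rho$ is positive and $C^2$ for $r\ge r_h$. At infinity, $\rho=r+o(1)$ and $f=1-2M/r+o(1/r)$, with $M>0$.

A static, minimally coupled scalar with any Lagrangian $\mathcal L(\phi,(\nabla\phi)^2)$ has $T^t{}_t=T^\theta{}_\theta$. With $W=f/\rho^2$, the Einstein equations then give [3]

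$$(\rho^4W')'=-2,\qquad 4\pi(T^r{}_r-T^t{}_t)=-f\rho''/\rho .\tag{2}$$

We call the hair *phantom* if $\rho''\ge0$ outside the horizon. No other property of the matter is assumed.

Integrating Eq. (2) with the asymptotic conditions yields

$$W(r)=\int_r^\infty\frac{2(s-3M)}{\rho^4(s)}\,ds .\tag{3}$$

Thus $W$ has a single maximum, at the photon sphere $r=3M$, and the shadow radius is $R=W(3M)^{-1/2}$. Also $r_h<3M$, so the surface gravity $\kappa=2\pi T=(3M-r_h)/\rho_h^2$ is positive.

The function $\rho-r$ is convex and tends to zero. Hence $\rho\ge r$ and $r(\rho'-1)\to0$. Equation (3) then gives

$$R\ge R_S=3\sqrt3M ,\tag{4}$$

which is opposite to the bound for ordinary matter [12].

It is convenient to introduce

$$v=\int_r^\infty\frac{ds}{\rho^2},\qquad \xi=\frac{r-3M}{\rho},\qquad \zeta=\frac1\rho .$$

With a dot for $d/dv$ and $Q=\rho^3\rho''\ge0$, we have

$$\ddot\xi=-Q\xi,\qquad \ddot\zeta=-Q\zeta,\qquad \xi\dot\zeta-\zeta\dot\xi=1 .\tag{5}$$

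At $v=0$, $(\xi,\dot\xi,\zeta,\dot\zeta)=(1,-3M,0,1)$. Setting $p=\xi\zeta$ and $c=-\dot\xi\dot\zeta$, we find

$$\dot W=2p,\qquad \dot p^{\,2}=1-4cp,\qquad \dot c=Q\dot p .\tag{6}$$

Let $v_0$ and $v_h$ denote the photon sphere and the horizon, so that $\kappa=|p(v_h)|$. We call $[0,v_0]$ the outer flank and $[v_0,v_h]$ the inner flank. On each flank $|\xi|$ and $\zeta$ are nonnegative and concave. Therefore $|p|$ is log-concave, and it lies below the product of the tangent lines of $|\xi|$ and $\zeta$ at any point.

Take the tangents at a point of the outer flank where $c>0$. By Eq. (6), their product is a parabola enclosing the area $1/(6c^2)$. Since $R^{-2}=2\int_0^{v_0}p\,dv$, we obtain

$$c\le R/\sqrt3\qquad (0\le v\le v_0).\tag{7}$$

### B. The PDM black hole

The PDM metric has $\rho=\sqrt{r^2+\alpha^2}$. Write $r=\alpha\cot\varphi$ and $\mu=3M/\alpha$. Then $v=\varphi/\alpha$ and

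$$\alpha^2W=\sin^2\varphi-\mu(\varphi-\sin\varphi\cos\varphi),\qquad \xi=\cos\varphi-\mu\sin\varphi,\qquad \zeta=\frac{\sin\varphi}{\alpha}.\tag{8}$$

The metric is analytic for $0<\varphi<\pi$. Define $B=(\varphi-\sin\varphi\cos\varphi)/\sin^2\varphi$ and $U=1-\varphi\cot\varphi>0$. They satisfy $dB/d\varphi=2U/\sin^2\varphi$ and $dU/d\varphi=B$. At the horizon $\varphi=\varphi_h$,

$$M=\frac{\alpha}{3B},\qquad T=\frac{U}{2\pi\alpha B}.\tag{9}$$

As $\varphi_h$ runs from $0$ to $\pi$, the mass decreases from $\infty$ to $0$. The value $M_{\min}$ corresponds to $\varphi_h=\pi/2$, where the horizon passes through the throat [3,13]. For $\mu\to0$,

$$R\to\alpha,\qquad \kappa^2\simeq3\pi M/\alpha^3 .\tag{10}$$

## III. Thermodynamics

### A. Hawking temperature

Choose units in which $R=\sqrt3$. Put $\tau=v-v_0$, $\tau_h=v_h-v_0$ and $c_0=c(v_0)\le1$. The tangents at $v_0$ give $|p|\le\tau+c_0\tau^2$ on the inner flank. Since $W$ falls from $1/3$ to $0$ there,

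$$\tfrac13\le\tau_h^2+\tfrac23c_0\tau_h^3,\qquad\text{and hence}\qquad \tau_h\ge\tfrac12 .\tag{11}$$

Next, Eq. (5) and the concavity of $|\xi|$ imply

$$\frac{d}{d\tau}\Big[6\!\int_0^\tau\!|p|\,d\tau'-\tau^2-2\tau|p|\Big]=4\zeta\Big(|\xi|-\tau\frac{d|\xi|}{d\tau}\Big)\ge0 .$$

Integration up to the horizon gives

$$\tau_h^2+2\kappa\tau_h\le1 .\tag{12}$$

Equations (11) and (12) imply $\tau_h<1$ and $\kappa\le3/4$. Restoring units and using Eq. (4), we arrive at

$$\boxed{\;T\le\frac{3\sqrt3}{8\pi R}\le\frac1{8\pi M}\;}\tag{13}$$

Equality in the first bound requires $\tau_h=1/2$ and $c_0=1$, so the tangent bounds are saturated on both flanks. Then $Q\equiv0$, and the exterior is Schwarzschild.

We measure the strength of the hair by

$$X=1-\frac{R_S}{R}\ge0,\qquad \delta=\frac{T_SR_S}{TR}-1\ge0,\qquad \frac{T}{T_S}=\frac{1-X}{1+\delta}.\tag{14}$$

Since $1+\delta=3/(4\kappa)$ in the units above, Eq. (12) also gives

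$$\delta\ge\frac{(\tau_h-\frac12)(\tau_h+2)}{1-\tau_h^2}\ge\tfrac{10}{3}\left(\tau_h-\tfrac12\right).\tag{15}$$

For the PDM metric with $\alpha\ll M$, $X\simeq\alpha^2/30M^2$ and $\delta\simeq\alpha^2/60M^2$.

### B. Specific heat and local stability

The thermodynamics of the metric (8) has been studied in Refs. [9,14,15]. We record the sign of $C_\alpha=(\partial M/\partial T)_\alpha$ for all masses. By Eq. (9), it is opposite to the sign of

$$H(\varphi)=\varphi-\sin\varphi\cos\varphi-\sqrt2(\sin\varphi-\varphi\cos\varphi)$$

at $\varphi=\varphi_h$. Since $H'=\sqrt2\sin\varphi\,(\sqrt2\sin\varphi-\varphi)$, this function first increases from $H(0)=0$ and then decreases. Moreover, $H(\pi/2)>0>H(\pi)$.

Hence $H$ has exactly one zero in $(0,\pi)$. It lies at $\varphi_h\approx1.90$, or $M\approx0.136\,\alpha$. The heat capacity is negative for $r_h\ge0$, as reported in Ref. [9], but it diverges at this mass and is positive below it.

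## IV. Photon sphere and greybody factors

Both photon polarizations obey

$$\frac{d^2\psi}{dx^2}+(\omega^2-V)\psi=0,\qquad V=\lambda W,\qquad \lambda=l(l+1),\quad l\ge1 .\tag{16}$$

Here $dx=dr/f$, and $x=0$ at the photon sphere. We write $\Gamma_l$ for the transmission probability and set $\nu=\omega R$. The top of the barrier is at $\nu=\sqrt\lambda$.

### A. Shape of the barrier

A bar will denote the Schwarzschild black hole with the same *shadow radius*. In the units $R=\sqrt3$ it has $\bar p=v(1-v)$, $\bar c=1$, $\bar v_0=1$ and $\bar\tau_h=1/2$. We compare the two barriers at equal values of $W$, using $dW=2p\,dp/\dot p$.

On the outer flank, Eqs. (6) and (7) give $\dot p^{\,2}\ge1-4p$. So $p$ rises to $1/4$, remains at least $1/4$, and returns to zero. The function $\bar p\le1/4$ saturates the inequality. Integrating from both ends gives $p\ge\bar p$ at equal $W$.

On the inner flank, $c$ is nonincreasing as long as $|p|$ increases. Hence $d|p|/d\tau\le\sqrt{1+4|p|}$ there, with equality for $\bar p$. Once $|p|$ stops increasing, it never increases again. Thus $|p|\le|\bar p|$ at equal $W$.

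Because $W|dx|=|dv|=|dW|/(2|p|)$, these signs imply $v_0\le1$ and

$$\theta\equiv R\int W\,|dx-d\bar x|=\sqrt3\left[(1-v_0)+(\tau_h-\tfrac12)\right]<3 .\tag{17}$$

The integral runs over both flanks, with $x$ and $\bar x$ regarded as functions of $W$.

To bound $1-v_0$, use the tangents at $v=0$ on the first half of $[0,v_0]$, and those at $v_0$ on the second half. Since $3M=1-X$ in these units,

$$\tfrac13\le\tfrac12v_0^2-\tfrac1{12}(1-X+c_0)v_0^3 .$$

This is equivalent to $(1-v_0)(2+2v_0-v_0^2)\le\frac12(X+1-c_0)v_0^3$. Hence $1-v_0\le(X+1-c_0)/6$. Equation (11) gives

$$1-c_0\le(\tau_h-\tfrac12)\frac{(\tau_h+1)^2}{\tau_h^3}\le18(\tau_h-\tfrac12).$$

Combining these estimates with Eq. (15), we obtain

$$\theta\le\frac{X}{2\sqrt3}+\frac{6\sqrt3}{5}\,\delta .\tag{18}$$

The deformation of the whole barrier is therefore controlled by the temperature and the shadow radius.

### B. Modes above the barrier

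We use the hyperbolic-plane description of transfer matrices; see Ref. [16] and the references there. Let $m_\pm=\psi_\pm^{-1}d\psi_\pm/dx$, where $\psi_\pm\sim e^{-i\omega x}$ as $x\to\pm\infty$. Both $m_\pm$ lie in the lower half-plane, on which Eq. (16) acts by isometries of the Poincaré metric. Their distance $d$ is independent of $x$. Evaluating it at infinity gives

$$\Gamma=\operatorname{sech}^2(d/2).\tag{19}$$

Consider a staircase potential that rises and then falls, with $V<\omega^2$. On a step of height $V$, the flow is a rotation about $-ik$ with angular velocity $2k$, where $k=\sqrt{\omega^2-V}$.

On the rising flank, $m_-$ starts at $-i\omega$ and the center of rotation moves monotonically. The triangle inequality gives

$$\operatorname{dist}(m_-,-ik)\le\ln(\omega/k).\tag{20}$$

The speed of $m_-$ is thus at most $2k\sinh\ln(\omega/k)=V/\omega$.

Widening this step by $dx$ moves $m_-$ at its right end by at most $V\,dx/\omega$, and leaves $m_+$ there unchanged. The falling flank is treated in the same way with $m_+$.

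Now approximate two barriers of equal height by staircases with the same levels, and interpolate the step widths linearly. At fixed $\omega>0$, the scattering data depend continuously on $V\in L^1$. Refining the staircases, we conclude that

$$|d-\bar d|\le\frac1\omega\int V\,|dx-d\bar x|=\frac{\lambda\theta}{\nu}\qquad(\nu\ge\sqrt\lambda).\tag{21}$$

The same argument applies to a single flank, up to any level $V\le\omega^2$. It then bounds the distance between the two logarithmic derivatives at that level.

Setting all the widths of one barrier to zero recovers Visser's bound [17], which is known to hold at every frequency:

$$\Gamma\ge\operatorname{sech}^2\Big(\frac1{2\omega}\int V\,dx\Big).\tag{22}$$

### C. Tunneling modes

Let $\nu<l$, so that there are two turning points. Taking $k\to0$ in Eq. (20) gives $\operatorname{Im}(1/m_-)\ge1/\omega$ at the left one. Likewise, $\operatorname{Im}(1/m_+)\ge1/\omega$ at the right one.

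Let $(t_{ij})$ be the real transfer matrix for $(\psi,d\psi/dx)$ between the turning points. At the right turning point it gives $\operatorname{Im}(1/m_-)\le\omega/t_{21}^2$. Hence $e^d\ge t_{21}^2/\omega^2$, and

$$\Gamma\le4\omega^2/t_{21}^2 .\tag{23}$$

Let $u_\pm$ solve Eq. (16) with value $1$ and zero derivative at the right and left turning points, respectively. Both increase toward $x=0$. With $a_\pm=|d\ln u_\pm/dx|$, their Wronskian at $x=0$ is $t_{21}=u_+u_-(a_++a_-)$.

To estimate these solutions, put $b=W^{-1/2}$ and $g=|db/dx|=b|p|$. Equations (5) and (6) give

$$\frac{d(p^2)}{dW}=\dot p=1+2\zeta\dot\xi .\tag{24}$$

On the outer flank $\dot\xi<0$, so $p^2\le W$ and $g\le1$. Therefore $W\ge s^{-2}$, where $s=R+|x|$.

For the PDM metric, $\dot\xi<0$ on the inner flank too. Indeed, with $\cot\varphi_0=\mu$ we have $\dot\xi\propto-\cos(\varphi-\varphi_0)$, and $\alpha^2W=-\mu(\varphi_0+\pi/2)<0$ at $\varphi=\varphi_0+\pi/2$. It follows that $g^2\le1+\kappa^2b^2$, and so

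$$W\ge\frac{\kappa^2}{\sinh^2\kappa s}\ge\frac1{s^2}-\frac{\kappa^2}{3}.$$

In both cases $V-\omega^2\ge\lambda/s^2-\Omega^2$. Here $\Omega=\omega$ on the outer flank, and $\Omega=\omega+l\kappa$ on the inner PDM flank.

The functions $a_\pm$ satisfy $-da/ds+a^2=V-\omega^2$. For $s\le l/\Omega$, the function $l/s-\Omega$ is a subsolution, and it vanishes at $s=l/\Omega$. If $\Omega R\le l$, it follows that

$$a(0)\ge\frac lR-\Omega,\qquad u(0)\ge\Big(\frac{l}{e\Omega R}\Big)^{l}.$$

Since always $u_-\ge1$ and $a_-\ge0$, Eq. (23) becomes

$$\Gamma_l\le\frac{4\nu^2}{(l-\nu)^2}\Big(\frac{e\nu}{l}\Big)^{2l}\qquad(\nu<l).\tag{25}$$

For the PDM metric, the right-hand side may be multiplied by $[e(\nu/l+\kappa R)]^{2l}$.

For $l\ge4\nu$, Eq. (25) gives $\Gamma_l\le53\nu^4/l^4$. Modes with $l<4\nu$ exist only if $\nu>1/4$, and their total multiplicity is at most $16\nu^2+8\nu\le768\nu^4$. Every phantom black hole thus satisfies

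$$\sum_{l\ge1}(2l+1)\Gamma_l\le10^3\,\nu^4 .\tag{26}$$

### D. The PDM dipole at small mass

Set $\alpha=1$ and $l=1$, and let $\mu\to0$ at fixed $\omega/\kappa$. Put $\sigma=0$ on the outer flank and $\sigma=\kappa$ on the inner flank, and define $g_0=\sqrt{1+\sigma^2b^2}$.

Equation (8) gives $0\le1-\dot p\le2\sin^2\varphi+\mu\le2W+8\mu$. Integrating Eq. (24) from $W=0$, we find on both flanks

$$0\le g_0^2-g^2\le b^{-2}+8\mu .\tag{27}$$

Let $z$ be the tortoise coordinate increasing away from the top. The model flank with $g=g_0$ has $b=\sinh(\sigma z)/\sigma$, or $b=z$ if $\sigma=0$. Its outgoing solution of unit amplitude is

$$\psi_0=\frac{g_0/b-i\omega}{\sqrt{\sigma^2+\omega^2}}\;e^{i\omega z}.$$

We follow the true outgoing solution $\psi$ inward in three stages, using the vector $Y=\sqrt{\sigma^2+\omega^2}\,(b\psi,\,-b^2d\psi/dz)$.

*Allowed region.* Apply the one-flank form of Eq. (21) together with Eq. (27). At the turning point $b=\sqrt2/\omega$, the logarithmic derivatives of $\psi$ and $\psi_0$ are at hyperbolic distance $O(\omega^2+\mu)$. Flux conservation fixes the moduli. After a choice of phase, the two vectors $Y$ therefore agree in the limit.

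*Outer part of the forbidden region.* Fix a small $\epsilon>0$. On $\epsilon/\kappa\le b\le\sqrt2/\omega$, the equation written in the variable $\kappa b$ converges uniformly to that of the model. Hence $Y=(1,1)+O(\epsilon)+o(1)$ at $b=\epsilon/\kappa$.

*Inner part of the forbidden region.* For $2\le b\le\epsilon/\kappa$,

$$\frac{dY}{d\ln b}=\begin{pmatrix}1&-1/g\\-(2-\omega^2b^2)/g&2\end{pmatrix}Y=\left[\begin{pmatrix}1&-1\\-2&2\end{pmatrix}+O(b^{-2}+\kappa^2b^2)\right]Y .$$

The constant matrix has eigenvalues $0$ and $3$, and it annihilates $(1,1)$. Its propagator toward smaller $b$ is therefore bounded. Variation of constants and Gronwall's inequality give $Y=(1,1)+O(\epsilon+b^{-2})+o(1)$.

On bounded sets $V\to2/(1+x^2)$, and $\epsilon$ is arbitrary. So $\sqrt{\sigma^2+\omega^2}\,\psi$ converges, with its derivative, to the static solution satisfying $b\chi\to1$:

$$\chi=\tfrac32\left[(1+x^2)\operatorname{arccot}|x|-|x|\right].$$

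At the top, $\chi=3\pi/4$ and $|d\chi/dx|=3$. The Wronskian $w$ of the two outgoing solutions thus has $|w|\simeq9\pi/(2\omega\sqrt{\omega^2+\kappa^2})$. Using $\Gamma=4\omega^2/|w|^2$ and restoring $\alpha$, we obtain

$$\Gamma_1=\frac{16\alpha^6}{81\pi^2}\,\omega^4(\omega^2+\kappa^2)\,[1+o(1)].\tag{28}$$

This limit may be integrated against the Planck factor. For $\nu\le1/8$ and $\kappa R\le1/8$, the PDM form of Eq. (25) gives, with an absolute constant $C$,

$$\Gamma_1\le C\nu^4(\nu+\kappa R)^2,\qquad \sum_{l\ge2}(2l+1)\Gamma_l\le C\nu^6(\nu+\kappa R)^4 .$$

The first bound permits dominated convergence in $\omega/\kappa$, and the second shows that higher multipoles are negligible. By Eq. (26), the range $\nu>1/8$ contributes only exponentially small terms.

## V. Sparsity of radiation

The geometrical sparsity is $\eta=(2\pi/T)^2/A_{\rm eff}$ [8]. Reference [9] takes $A_{\rm eff}$ to be $27/4$ times the horizon area and finds that $\eta$ decreases. However, $27/4$ is the ratio of the capture area $4\pi R^2$ to the horizon area for Schwarzschild, and the hair changes this ratio. With $A_{\rm eff}=4\pi R^2$,

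$$\eta=\frac{\pi}{(TR)^2}=(1+\delta)^2\,\eta_S,\qquad \eta_S=\frac{64\pi^3}{27}.\tag{29}$$

By Eq. (13), every nontrivial phantom hair increases $\eta$. For the PDM metric, $\eta/\eta_S\simeq1+\alpha^2/30M^2$.

The exact photon number rate and luminosity are [6,7]

$$\begin{pmatrix}N\\L\end{pmatrix}=\frac1\pi\sum_{l\ge1}(2l+1)\int_0^\infty\begin{pmatrix}1\\ \omega\end{pmatrix}\Gamma_l\,n(\omega/T)\,d\omega,\qquad n(y)=\frac1{e^y-1}.\tag{30}$$

The mean interval between photons, in units of $1/T$, is $T/N$. Equation (26) bounds it below by a universal constant times $(1+\delta)^4$.

For the PDM metric at small mass, Eq. (28) gives $T/N\propto(\alpha T)^{-6}\propto(\alpha/M)^3$. The true sparsity therefore diverges, whereas the horizon-area prescription tends to $\eta_S/4$.

## VI. Energy emission rate

### A. Shadow-based estimate

The cross-section $\pi R^2$ gives the photon power $L_{\rm geo}=\pi^3R^2T^4/15$. By Eq. (14),

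$$\frac{L_{\rm geo}}{L_{{\rm geo},S}}=\frac{(T/T_S)^2}{(1+\delta)^2}\le1 .$$

This extends the findings of Refs. [9–11] to all phantom hair.

The suppression does not hold at each frequency. As $\omega\to0$, the ratio of the shadow-based spectra tends to $R^2T/(R_S^2T_S)$. For the PDM metric with $\alpha\ll M$, this is $1+\alpha^2/60M^2+\dots$, which exceeds one.

### B. Exact emission above the barrier

The shadow cross-section counts the modes with $\nu\ge\sqrt\lambda$ and treats them as perfectly transmitted. Let $L^{\rm sh}$ be the exact power in these modes, obtained by restricting Eq. (30) to them. With $\beta=8\pi/(3\sqrt3)$, define

$$I_l=\frac{2l+1}{\pi}\int_{\sqrt\lambda}^\infty\nu\,\Gamma_l\,n\big((1+\delta)\beta\nu\big)\,d\nu .$$

Let $\bar I_l$ be its Schwarzschild value, which does not depend on the mass. Then

$$\frac{L^{\rm sh}}{L^{\rm sh}_S}=(1-X)^2\,\frac{\sum_lI_l}{\sum_l\bar I_l}.$$

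We show that the last fraction is at most $K=[(1-X)(1+\delta)]^{-1}$. Note that $K\ge e^{X-\delta}$.

Equation (19) gives $|\partial_d\ln\Gamma|\le1$, and the Planck factor obeys $n((1+\delta)y)\le e^{-\delta y}n(y)$. Equations (18) and (21) therefore imply

$$\frac{I_l}{\bar I_l}\le e^{\sqrt\lambda(\theta-\beta\delta)}\le\exp\!\big[\sqrt{\lambda/12}\,X-2.75\sqrt\lambda\,\delta\big].$$

For $l\le3$, this is at most $e^{X-\delta}\le K$. For $l=1$, Eq. (18) shows that it is at most $Ke^{-\theta}$.

For $l\ge4$, we use instead $|\partial_d\Gamma|\le1/2$ and $n((1+\delta)y)\le n(y)/(1+\delta)$. This gives $I_l\le K(\bar I_l+\theta E_l)$, where

$$E_l=\frac{(2l+1)\lambda}{2\pi}\int_{\sqrt\lambda}^\infty n(\beta\nu)\,d\nu,\qquad \sum_{l\ge4}E_l<3\times10^{-9}.$$

The sum is dominated by $E_4\approx180\,e^{-\beta\sqrt{20}}/(2\pi\beta)\approx2.4\times10^{-9}$.

The spare factor in the dipole term absorbs this remainder. Indeed, Eq. (22) gives $\bar\Gamma_1\ge\operatorname{sech}^2(3\sqrt3/2\nu)>0.09$ for $\nu\ge\sqrt2$. Hence

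$$\bar I_1>\frac3\pi\,(0.09)\,\frac{\sqrt2}{\beta}\,e^{-\sqrt2\beta}>2\times10^{-5}.$$

Since $\theta<3$, we have $1-e^{-\theta}\ge\theta/4$. Thus $(1-e^{-\theta})\bar I_1\ge\theta\sum_{l\ge4}E_l$, and so $\sum_lI_l\le K\sum_l\bar I_l$. We conclude that every phantom black hole satisfies

$$\boxed{\;L^{\rm sh}\le\frac{T}{T_S}\,L^{\rm sh}_S\;}\tag{31}$$

In these modes, the cooling always outweighs the lowering of the barrier.

### C. Total luminosity

Inserting Eq. (26) into Eq. (30) gives, for all modes together,

$$\boxed{\;L\le\frac{8000\pi^5}{63}\,R^4T^6\;}\tag{32}$$

The constant has not been optimized. The bound shows that $L/L_{\rm geo}=O((TR)^2)$, so geometrical optics fails as $TR\to0$. With Eq. (13), it also gives $L/L_S\le C(T/T_S)^2$ for a universal constant $C$. The total luminosity is therefore suppressed for all sufficiently strong hair.

For the PDM metric we can find the exact leading term. We use Eq. (28), together with $\int_0^\infty\omega^7n\,d\omega=8\pi^8T^8/15$ and $\int_0^\infty\omega^5n\,d\omega=8\pi^6T^6/63$. The result is $L\simeq(5248\pi^5/8505)\,\alpha^6T^8$. By Eq. (10), this is

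$$\boxed{\;L=\frac{41\pi}{210}\,\frac{M^4}{\alpha^6}\,[1+o(1)]\qquad(M/\alpha\to0)\;}\tag{33}$$

The shadow-based estimate gives $3\pi M^2/(80\alpha^4)$ instead, which has the wrong power of the mass.

### D. End of evaporation

Reference [9] left open whether $M_{\min}$ describes a remnant. We answer this in the quasi-static approximation, $dM/dt=-L$, with the black hole following the family (8).

The temperature is positive and continuous for all $M>0$. By Eq. (22), $L$ is bounded away from zero on every compact range of positive masses. Every positive mass below the initial one, including $M_{\min}$, is therefore crossed in finite time. Additional particle species only shorten this time.

If only photons are emitted and $\alpha$ is fixed, Eq. (33) gives

$$M(t)\simeq\alpha^2\left(\frac{70}{41\pi t}\right)^{1/3}\qquad(t\to\infty).\tag{34}$$

One may instead fix $q=M/\alpha^3$. This keeps the scalar potential of Ref. [3] unchanged, and it is also the scaling proposed in Ref. [4]. Then $M(t)\simeq210/(41\pi q^2t)$. In both cases the mass tends to zero.

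## VII. Conclusion

We have shown that every static, spherical, asymptotically flat black hole with phantom scalar hair is colder than Schwarzschild at equal mass, and even at equal shadow radius. Its shadow-based power is lower and its shadow-based sparsity is higher. These statements require no expansion and no choice of Lagrangian.

With exact greybody factors, we proved

$$L^{\rm sh}\le\frac{T}{T_S}L^{\rm sh}_S,\qquad L=O(R^4T^6).$$

For the PDM black hole, the total photon luminosity approaches $41\pi M^4/(210\alpha^6)$ at small mass, and $M_{\min}$ is not an endpoint of quasi-static evaporation.

Two limitations remain. First, we have not proved $L<L_S$ for the *total* luminosity when the hair is weak or moderate. That would require extending Eq. (21) to the tunneling modes, which carry most of the Schwarzschild photon power. Second, the evaporation laws assume that the black hole stays on the static family. They do not account for the classical instabilities of phantom solutions [18].
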